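\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{chen}{Chen's Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LB}{\succeq_{\mathrm{LB}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{The Linear-Blackwell Order in General Decision Problems:\\ A Sharp Payoff Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
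\maketitle

\begin{abstract}
The linear-Blackwell (LB) order is known to rank statistical experiments in decision problems with quasi-concave payoffs. This paper determines what it implies without quasi-concavity. With $n+1$ states, an LB-dominant experiment secures at least the fraction $2/(1+\sqrt{n+2})$ of the payoff of the experiment it dominates, in every state and in every decision problem with nonnegative payoffs. This fraction is asymptotically optimal, including the constant $2$. It remains so if LB dominance is strengthened to dominance in all problems with $k$ actions, for any fixed $k$. We also identify the finite-action problems in which nothing is lost: the optimal payoff vectors must span a centrally symmetric polytope at every full-support belief.
\end{abstract}

\bigskip

A decision-maker (DM) who does not know the state $\theta\in\Theta=\{\theta_0,\ldots,\theta_n\}$ can observe a signal from one of two experiments, $F$ or $G$, before she acts. By Blackwell (1951, 1953), she prefers $F$ in every decision problem exactly when $G$ is a garbling of $F$. This condition is demanding, which makes weaker rankings attractive.

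Chen (2026) studies one such ranking, the \emph{linear-Blackwell (LB) order}. It compares the one-dimensional projections of posterior beliefs in the convex order. Theorem 1 of that paper shows that if $F$ dominates $G$ in the LB order, then $F$ is preferred in every problem with a one-dimensional action and an expected payoff that is quasi-concave under each belief. The conclusion extends to sums of binary-action problems. It cannot extend to all problems, because the LB and Blackwell orders differ when there are three or more states. Two questions remain: how much can a DM lose by relying on the LB order, and in exactly which problems does she lose nothing?

Our main result answers the first question. If $F$ dominates $G$ in the LB order, then in every decision problem with nonnegative payoffs, $F$ yields at least the fraction
\[
\gamma_n:=\frac{2}{1+\sqrt{n+2}}
\]
of the payoff from $G$ (Theorem \ref{thm:guarantee}). The action space need not be ordered, and payoffs need not be quasi-concave. One garbling of $F$ delivers this guarantee in all problems and all states at once.

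The fraction $\gamma_n$ is asymptotically the best possible (Theorem \ref{thm:sharp}). We construct a win-or-lose problem in which the DM wins with probability $1-o(1)$ under $G$, but only with probability $(2+o(1))/\sqrt n$ under an experiment $F$ that dominates $G$. For any fixed $k$, we can even make $F$ weakly better than $G$ in every problem with $k$ actions.

We answer the second question for finite action spaces (Theorem \ref{thm:domain}). LB dominance always raises the DM's payoff in a given problem if and only if, at every full-support belief, the payoff vectors of the optimal actions span a centrally symmetric polytope. In a quasi-concave problem this symmetry is automatic.

\subsection*{Economic Implications}

First, the guarantee holds state by state. It therefore applies to a DM with maxmin preferences as well as to a Bayesian one, and she can attain it without knowing her payoffs when she garbles the signal.

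Second, the benchmark matters. Suppose the DM measures her gain relative to the best uninformed action. Then the optimal guarantee in problems with $k$ actions is exactly $1/(k-1)$, already with three states (Proposition \ref{prop:voi}). For this benchmark, no positive guarantee depends on the number of states alone.

Third, the symmetry condition can be checked directly. For generic payoffs, it says that three actions are never simultaneously optimal at a full-support belief. For example, let a DM either guess among three or more states, earning $1$ if she is right, or abstain and earn $t\in(0,1)$. The LB order ranks experiments in this problem if and only if $t\geq 1/2$.

\subsection*{Related Literature}

The comparison of experiments in $k$-action problems originates with Blackwell (1953); see Torgersen (1991) for a full treatment. The closest paper is Chen (2026), whose Theorem 1 we extend. Chen and Xia (2025) also apply the LB order to moral hazard, and Whitmeyer and Zhao (2026) introduce a related order for problems with several agents. Bertschinger and Rauh (2014), Pinelis (2025), and Gu\'eant (2026) give examples that separate the LB order from the Blackwell order, or the corresponding orders on random vectors. We are not aware of an earlier determination of the worst-case payoff loss.

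Our tools come from convex geometry. Theorem \ref{thm:guarantee} uses the ellipsoid of John (1948), in the form given by Kiefer and Wolfowitz (1960). A gap of order $\sqrt n$ between symmetric convex bodies and zonoids is known from the cross-polytope (see Henk, Linke, and Wills, 2010). That example does not yield Theorem \ref{thm:sharp}, in which payoffs and likelihoods must be nonnegative and the constant must be exact. Our construction combines three familiar devices: graphs of polynomials as sets with small intersections (as in Nisan and Wigderson, 1994), random sampling of the generators of a zonoid (Bourgain, Lindenstrauss, and Milman, 1989), and Maurey's empirical method (see Pisier, 1981). Finally, Theorem \ref{thm:domain} adapts to the belief simplex the classical characterization of zonotopes by their centrally symmetric faces (see Schneider, 2014, Section 3.5).

\section{Preliminaries}

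\subsection{Experiments and Decision Problems}

An \emph{experiment} $F$ is a family of distributions $F(\cdot\mid\theta)$, $\theta\in\Theta$, on a compact metric space $\cX$. Let $f(x)\in\R^\Theta_+$ be the vector of their densities with respect to their average. We write $dx$ for integration against that average. The experiment $G$ has signal space $\cY$ and density vector $g(y)$.

A \emph{decision problem} $\{\cA,u\}$ has a compact metric action space $\cA$ and a continuous payoff function $u:\cA\times\Theta\to\R$. Let $u_a:=u(a,\cdot)\in\R^\Theta$ be the \emph{payoff vector} of $a$. We define the value function on all of $\R^\Theta_+$ by $V(v):=\max_a u_a\cdot v$. Given a prior $q\in\Delta(\Theta)$, the DM's ex ante payoff is
\[
\oV_F(q):=\int_{\cX}V(q\circ f(x))\,dx,
\]
where $\circ$ is the coordinatewise product. A strategy under $F$ is a kernel $\sigma_F:\cX\to\Delta(\cA)$, and $u(\sigma_F,\theta)$ is its expected payoff in state $\theta$. A \emph{garbling} of $F$ is the experiment $\kappa F$ obtained by passing its signal through a kernel $\kappa$.

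\subsection{Linear-Blackwell Order}

We take the characterization in Lemma 1 of Chen (2026) as the definition.

\begin{definition}
We write $F\LB G$ if
\begin{equation}\label{eq:LB}
\int_{\cX}(b\cdot f(x))_+\,dx\geq\int_{\cY}(b\cdot g(y))_+\,dy\qquad\forall\,b\in\R^\Theta.
\end{equation}
For $k\geq2$, we write $F\succeq_k G$ if $\oV_F(q)\geq\oV_G(q)$ for every prior and every problem with at most $k$ actions.
\end{definition}

A maximum of two linear functions is a linear function plus a hinge $(b\cdot v)_+$, so $\succeq_2$ coincides with $\LB$. The order $\succeq_k$ becomes more demanding as $k$ grows.

Call a problem \emph{quasi-concave (QCC)} if $\cA\subset\R$ and $a\mapsto u_a\cdot p$ is quasi-concave for each belief $p$, where either $\cA$ is finite or $\cA$ is an interval and $u$ is differentiable in $a$. The following result is our benchmark; our proofs do not use it.

\begin{chen}
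The following statements are equivalent:
\begin{enumerate}
\item $F\LB G$;
\item $\oV_F(q)\geq\oV_G(q)$ for all QCC problems and all priors;
\item in each QCC problem, each strategy $\sigma_G$ is matched by some $\sigma_F$ with $u(\sigma_F,\theta)\geq u(\sigma_G,\theta)$ for all $\theta$.
\end{enumerate}
\end{chen}

\subsection{Constructing Ranked Experiments}

All our examples come from one lemma. Let $\Phi_k$ be the set of functions $\varphi(v)=\max\{0,b_1\cdot v,\ldots,b_{k-1}\cdot v\}$ with $b_1,\ldots,b_{k-1}\in\R^\Theta$.

\begin{lemma}\label{lem:complete}
Let $f_1,\ldots,f_I$ and $g_1,\ldots,g_J$ be vectors in $\R^\Theta_+$ such that $\tau:=\sum_if_i$ is strictly positive and
\begin{equation}\label{eq:lists}
\sum_{i=1}^I\varphi(f_i)\geq\sum_{j=1}^J\varphi(g_j)\qquad\forall\,\varphi\in\Phi_k.
\end{equation}
Then $g_0:=\tau-\sum_{j\geq1}g_j$ is nonnegative, and the experiments with signal probabilities $F(i\mid\theta):=f_i(\theta)/\tau(\theta)$ and $G(j\mid\theta):=g_j(\theta)/\tau(\theta)$, $j\geq0$, satisfy $F\succeq_kG$. Under the prior $q:=\tau/\|\tau\|_1$, every decision problem has
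\[
\oV_F(q)=\frac{1}{\|\tau\|_1}\sum_{i=1}^IV(f_i),\qquad \oV_G(q)=\frac{1}{\|\tau\|_1}\sum_{j=0}^JV(g_j).
\]
\end{lemma}

\begin{proof}
Taking $\varphi(v)=v(\theta)_+$ in \eqref{eq:lists} gives $g_0\geq0$. In a $k$-action problem with any prior, the payoffs under $F$ and $G$ are $\sum_i\psi(f_i)$ and $\sum_{j\geq0}\psi(g_j)$, where $\psi$ is a maximum of $k$ linear functions. Subtract from $\psi$ the linear function that attains the maximum at $g_0$. Both sums change by the same amount. The resulting function belongs to $\Phi_k$ and vanishes at $g_0$, so \eqref{eq:lists} gives $F\succeq_kG$. The formulas for $\oV_F$ and $\oV_G$ follow from the homogeneity of $V$.
\end{proof}

We can always enlarge the state space of an example by adding copies of an existing state with prior probability zero. This preserves $\succeq_k$, since the payoff weights on identical states simply add.

\section{General Decision Problems}

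\subsection{Payoff Guarantee}

\begin{theorem}\label{thm:guarantee}
Suppose $F\LB G$, and let $\gamma_n=2/(1+\sqrt{n+2})$. Then:
\begin{enumerate}
\item $\oV_F(q)\geq\gamma_n\oV_G(q)$ for every decision problem with $u\geq0$ and every prior;
\item there is a kernel $\kappa:\cX\to\Delta(\cY)$ such that $\kappa F(B\mid\theta)\geq\gamma_nG(B\mid\theta)$ for every $\theta$ and every Borel set $B\subseteq\cY$;
\item in every decision problem with $u\geq0$, each strategy $\sigma_G$ is matched by some $\sigma_F$ with $u(\sigma_F,\theta)\geq\gamma_nu(\sigma_G,\theta)$ for all $\theta$.
\end{enumerate}
\end{theorem}

Nonnegativity is a normalization. In an arbitrary problem, the theorem applies to the payoff in excess of the worst action, $u(a,\theta)-\min_{a'}u(a',\theta)$.

The proof, in Appendix \ref{ap:a}, approximates the value function. Chen's proof writes a QCC value function exactly as a sum of binary-action value functions. We instead select a mixed action that is as dispersed as possible and consider the mean of its payoff plus a multiple of the standard deviation. This function is an average of binary-action value functions, and it lies between $V$ and $V/\gamma_n$.

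\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
Fix $k\geq2$. For all large $n$, there exist experiments $F$ and $G$ on $n+1$ states with finite signal spaces, a prior $q$, and a finite-action problem with payoffs in $\{0,1\}$, such that $F\succeq_kG$ and, as $n\to\infty$,
\[
\oV_G(q)=1-o(1),\qquad \oV_F(q)=\frac{2+o(1)}{\sqrt n}.
\]
\end{theorem}

Let $\gamma_n^*$ be the largest constant that can replace $\gamma_n$ in Theorem \ref{thm:guarantee}(i). The two theorems give
\[
\lim_{n\to\infty}\sqrt n\,\gamma_n^*=2.
\]
The same limit applies to (ii) and (iii), since each implies (i), and it is unchanged if $\LB$ is replaced by $\succeq_k$. Moreover, in the example, every garbling of $F$ is at total variation distance $1-o(1)$ from $G$ in some state. Thus LB dominance is compatible with a Le Cam deficiency that is nearly as large as possible.

The idea of the construction is as follows. The states are the $m^2$ points of a plane over a field with $m$ elements. We divide the $m^3$ parabolas at random into two families. Roughly, $G$ reveals a parabola through the state from the first family, and $F$ reveals one from the second. The DM wins if she names a parabola from the first family that contains the state. Under $G$, she repeats her signal. Under $F$, she wins with probability at most $2/m$, because two parabolas share at most two points.

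With only $k$ actions, however, the DM can hardly tell the two families apart. The difficulty is to make $F\succeq_kG$ hold \emph{exactly} while changing her winning probability under $F$ by only $o(1/m)$. Appendix \ref{ap:b} achieves this by blurring $G$ slightly and adding a few rare signals to $F$.

\subsection{Value of Information}

We next measure payoffs relative to the best action under the prior.

\begin{proposition}\label{prop:voi}
If $F\LB G$, then in every problem with $k\geq2$ actions,
\[
\oV_F(q)-V(q)\geq\frac{1}{k-1}\left[\oV_G(q)-V(q)\right].
\]
For each $k\geq2$ and $n\geq2$, there is an example in which both sides are equal and positive.
\end{proposition}

\begin{proof}
\textbf{Step 1: The bound.} Let $a^*$ be optimal at $q$. Then
\[
V(v)-u_{a^*}\cdot v\leq\sum_{a\neq a^*}\big((u_a-u_{a^*})\cdot v\big)_+\leq(k-1)\big[V(v)-u_{a^*}\cdot v\big].
\]
Integrate the first inequality under $G$ and the second under $F$, and apply \eqref{eq:LB} to the middle term.

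\textbf{Step 2: Equality.} It suffices to treat three states. Let $Z$ be a closed disc in the interior of the belief simplex, let $C$ be the cone it generates, and let $e\notin Z$ be a belief. Choose distinct boundary points $z_1,\ldots,z_{k-1}$ of $Z$ whose tangent lines have $e$ strictly on the side opposite to $Z$. Define payoff vectors by $u_0=0$ and, for $j\geq1$, by $u_j\cdot z_j=0$, $u_j\cdot e=1$, and $u_j\cdot z\leq0$ on $Z$. Then $V=0$ on $C$ and $V(e)=1$.

Let $g_j:=z_j+\delta e$. For $i\neq j$, the vector $z_i+z_j$ is interior to $C$, so $g_i+g_j\in C$ when $\delta>0$ is small. Let the $f$-vectors be $\delta e$, all $z_j$, all $g_i+g_j$ with $i<j$, and a multiple of the center of $Z$ large enough that $\tau\in C$.

We verify \eqref{eq:lists} for $\Phi_2$. If just one $b\cdot g_j$ is positive, it is at most $(b\cdot z_j)_++(b\cdot\delta e)_+$. If several are positive, their sum is at most $\sum_{i<j}(b\cdot(g_i+g_j))_+$. Lemma \ref{lem:complete} therefore gives $F\LB G$, with $V(q)=0$ and $\oV_F(q)=\delta/\|\tau\|_1$. Since $V(g_j)\geq\delta$ for $j\geq1$ and $V\geq0$, we have $\oV_G(q)\geq(k-1)\delta/\|\tau\|_1$. By Step 1, this holds with equality.
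\end{proof}

\section{Decision Problems Without Loss}

We now find the problems in which $\gamma_n$ can be replaced by $1$. For $v\in\R^\Theta_+$, let
\[
D(v):=\operatorname{conv}\{u_a\mid u_a\cdot v=V(v)\}
\]
be the convex hull of the optimal payoff vectors. It is \emph{centrally symmetric} if $D(v)-c=c-D(v)$ for some $c\in\R^\Theta$.

\begin{theorem}\label{thm:domain}
For a decision problem with finitely many actions, the following statements are equivalent:
\begin{enumerate}
\item $\oV_F(q)\geq\oV_G(q)$ for every prior and all experiments with $F\LB G$;
\item $D(p)$ is centrally symmetric for every full-support belief $p$;
\item there are $c,b_1,\ldots,b_s\in\R^\Theta$ such that $V(v)=c\cdot v+\sum_{i=1}^s(b_i\cdot v)_+$ on $\R^\Theta_+$.
\end{enumerate}
\end{theorem}

Chen (2026) shows that finite QCC problems satisfy (iii) and that (iii) implies (i). The new content is the converse and the local test (ii), both proved in Appendix \ref{ap:c}. The intuition is that a small random shift of beliefs away from $p$ is LB-dominated by a rarer, larger shift in the \emph{opposite} direction with almost the same expected size. Statement (i) thus forces the DM to value opposite shifts equally, which makes $D(p)$ symmetric.

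Suppose that any $n+2$ or fewer of the payoff vectors are affinely independent, as is true generically. Then each $D(p)$ is a simplex whose vertices are the optimal payoff vectors. Hence (ii) holds if and only if at most two actions are optimal at each full-support belief.

As an example, let $n\geq2$ and return to the DM who guesses the state or abstains for $t\in(0,1)$. If $t\geq1/2$, then $V(p)=t+\sum_\theta(p(\theta)-t)_+$ for each belief, so (iii) holds. If $1/(n+1)<t<1/2$, consider the belief that gives probability $t$ to each of two states and spreads the rest evenly. There $D(p)$ is a triangle, so (ii) fails. If $t\leq1/(n+1)$, then $D(p)$ is an $n$-dimensional simplex at the uniform belief, and (ii) fails again.

\section{Concluding Remarks}

The LB order retains a precise payoff meaning outside quasi-concave problems: it guarantees a fraction asymptotic to $2/\sqrt n$, and no more. We do not determine $\gamma_n^*$ for a fixed $n\geq2$. Our bound is not exact for every $n$, since $\gamma_1^*=1$ by Blackwell's theorem for two states, and the construction behind Theorem \ref{thm:sharp} requires many states. It also remains open how fast $k$ must grow with $n$ for $\succeq_k$ to give a better guarantee than the LB order.

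\appendix

\section{Proof of Theorem \ref{thm:guarantee}}\label{ap:a}

\subsection*{Step 1: A Dispersed Mixed Action}

Let $K:=\{u_a\mid a\in\cA\}$, and let $r\leq n+1$ be its affine dimension. We claim that there is a distribution $\pi$ on $K$, with mean $c$ and covariance matrix $\Sigma$, such that
\begin{equation}\label{eq:john}
(w-c)\cdot v\leq\sqrt{r\,v^\top\Sigma v}\qquad\forall\,w\in K,\ v\in\R^\Theta.
\end{equation}
This is the Kiefer--Wolfowitz theorem, whose short proof we recall.

The case $r=0$ is trivial. Otherwise, identify the affine hull of $K$ with $\R^r$ and write $\hat w:=(1,w)$. The matrices $M(\pi):=\int\hat w\hat w^\top d\pi$ form a compact convex set that contains a nonsingular matrix. Choose $\pi$ to maximize $\det M(\pi)$. The derivative of $\log\det M$ toward the point mass at $w\in K$ is $\hat w^\top M^{-1}\hat w-(r+1)$, and it must be nonpositive. Block inversion gives $\hat w^\top M^{-1}\hat w=1+(w-c)^\top\Sigma^{-1}(w-c)$. Hence $(w-c)^\top\Sigma^{-1}(w-c)\leq r$, and \eqref{eq:john} follows from the Cauchy--Schwarz inequality.

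\subsection*{Step 2: Statement (i)}

Define $\Psi(v):=c\cdot v+\sqrt{r\,v^\top\Sigma v}$. By \eqref{eq:john}, $V\leq\Psi$. Fix $v\geq0$ and write $V=V(v)$ and $\mu=c\cdot v$. Under $\pi$, the variable $w\cdot v$ has mean $\mu$ and lies in $[0,V]$, because $u\geq0$. Its variance is therefore at most $\mu(V-\mu)$. By the Cauchy--Schwarz inequality,
\[
\Psi(v)\leq\frac V2+\Big(\mu-\frac V2\Big)+\sqrt r\,\sqrt{\frac{V^2}4-\Big(\mu-\frac V2\Big)^2}\leq\frac{1+\sqrt{r+1}}2\,V\leq\frac{V}{\gamma_n}.
\]
If $\zeta$ is a centered Gaussian vector with covariance $\Sigma$, then $\sqrt{v^\top\Sigma v}=\frac{\E(\zeta\cdot v)_+}{\E(\zeta_0)_+}$, where $\zeta_0$ is a standard normal variable. Apply \eqref{eq:LB} with $b=\zeta\circ q$ and average over $\zeta$. The linear part of $\Psi$ integrates to $c\cdot q$ under both experiments, so
\[
\oV_G(q)\leq\int_\cY\Psi(q\circ g(y))\,dy\leq\int_\cX\Psi(q\circ f(x))\,dx\leq\oV_F(q)/\gamma_n.
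\]

\subsection*{Step 3: Statements (ii) and (iii)}

Let $\mathcal C$ be the set of families $(\kappa F(\cdot\mid\theta))_{\theta}$ generated by kernels $\kappa:\cX\to\Delta(\cY)$. It is convex and weak-$*$ compact. Indeed, kernels correspond to probability measures on $\cX\times\cY$ with first marginal $dx$, and these form a compact set. For continuous $\psi$, the integral of $f(x\mid\theta)\psi(y)$ is continuous on this set, since $f(\cdot\mid\theta)$ is an $L^1$-limit of continuous functions.

Let $\mathcal D$ be the closed convex set of families $(\nu_\theta)_\theta$ of finite measures with $\nu_\theta\geq\gamma_nG(\cdot\mid\theta)$. If (ii) fails, then $\mathcal C$ and $\mathcal D$ are disjoint. Strict separation gives a continuous $u:\cY\times\Theta\to\R$ with
\[
\max_{\nu\in\mathcal C}\sum_\theta\int u(y,\theta)\,d\nu_\theta(y)<\inf_{\nu\in\mathcal D}\sum_\theta\int u(y,\theta)\,d\nu_\theta(y).
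\]
The infimum is finite, so $u\geq0$, and it is attained at $\nu_\theta=\gamma_nG(\cdot\mid\theta)$. Consider the problem $\{\cY,u\}$ with the uniform prior. The left-hand side equals $(n+1)\oV_F(q)$, while the right-hand side is at most $(n+1)\gamma_n\oV_G(q)$. This contradicts (i).

For (iii), let $\sigma_F$ apply $\kappa$ and then $\sigma_G$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{ap:b}

Fix $k$. Let $m$ be a prime, assumed throughout to be sufficiently large given $k$, and set $\eta:=m^{-0.01}$. Let $\Theta:=\mathbb F_m^2$. A \emph{parabola} is the graph of a polynomial over $\mathbb F_m$ of degree at most two. The set $\cL$ of parabolas has $N:=m^3$ elements. Each has $m$ points, and any three distinct points lie on at most one of them. In particular, distinct parabolas share at most two points.

We write $\one_S$ for the indicator vector of $S\subseteq\Theta$, and set $\one:=\one_\Theta$ and $e_\theta:=\one_{\{\theta\}}$.

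\subsection{Dividing the Parabolas}

\begin{lemma}\label{lem:split}
There is a partition of $\cL$ into $\cF$ and $\cG$ with $|\cG|\geq N/2$ such that, for every $\varphi(v)=\max\{0,b_1\cdot v,\ldots,b_{k-1}\cdot v\}$,
\[
\sum_{L\in\cG}\varphi(\one_L)\leq(1+5\eta)\sum_{L\in\cF}\varphi(\one_L)+m^{0.55}\sum_j\|b_j\|_1.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Integer vectors.} Let $t:=3\sqrt{m\ln m}/\eta$. For a tuple $z=(z_1,\ldots,z_{k-1})$ of vectors in $\mathbb Z^\Theta$, let $\|z\|_1:=\sum_j\|z_j\|_1$ and
\[
H(z):=\{L\in\cL\mid\max_jz_j\cdot\one_L>t\},\qquad d(z):=|H(z)\cap\cG|-(1+2\eta)|H(z)\cap\cF|.
\]
Assign the parabolas to $\cF$ or $\cG$ by independent fair coin tosses. Since
\[
\tfrac12e^{\eta}+\tfrac12e^{-\eta(1+2\eta)}=1-\tfrac12\eta^2+O(\eta^3)\leq1,
\]
we have $\E e^{\eta d(z)}\leq1$. By Markov's inequality, the condition
\begin{equation}\label{eq:disc}
d(z)\leq3\|z\|_1\ln m/\eta
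\end{equation}
fails with probability at most $m^{-3\|z\|_1}$. It always holds for $z=0$. At most $(2km^2)^M$ tuples have $\|z\|_1=M$, and $\sum_{M\geq1}(2k/m)^M<1/2$. Also, $|\cG|\geq N/2$ with probability at least $1/2$. Hence some partition satisfies $|\cG|\geq N/2$ and \eqref{eq:disc} for all $z$. Fix it.

\textbf{Step 2: Rounding.} Let $\beta:=\sum_j\|b_j\|_1$, which we may assume is positive, and let $s>0$. Independently round each coordinate of each $(t/s)b_j$ to one of the two adjacent integers, preserving its mean. Call the result $z$. Then $\E\|z\|_1=t\beta/s$, so $\|z\|_1\leq2t\beta/s$ with probability at least $1/2$. By Hoeffding's inequality, for each $j$ and $L$,
\[
\PP\big(|(z_j-(t/s)b_j)\cdot\one_L|>\eta t\big)\leq2e^{-2\eta^2t^2/m}=2m^{-18}.
\]
There are fewer than $km^3$ pairs $(j,L)$. Thus some $z$ has $\|z\|_1\leq2t\beta/s$ and all of these errors at most $\eta t$. For this $z$,
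\[
\{L\mid\varphi(\one_L)>(1+\eta)s\}\subseteq H(z)\subseteq\{L\mid\varphi(\one_L)>(1-\eta)s\}.
\]
By \eqref{eq:disc},
\begin{equation}\label{eq:levels}
\#\{L\in\cG\mid\varphi(\one_L)>(1+\eta)s\}\leq(1+2\eta)\,\#\{L\in\cF\mid\varphi(\one_L)>(1-\eta)s\}+\frac{6t\beta\ln m}{\eta s}.
\end{equation}

\textbf{Step 3: Integration.} The left-hand side of \eqref{eq:levels} is at most $N$, and it vanishes for $s\geq\beta$. Use the bound $N$ on $(0,\beta/N)$, and integrate \eqref{eq:levels} over $[\beta/N,\beta]$. We obtain
\[
\frac1{1+\eta}\sum_{L\in\cG}\varphi(\one_L)\leq\frac{1+2\eta}{1-\eta}\sum_{L\in\cF}\varphi(\one_L)+\beta\Big(1+\frac{6t\ln m\ln N}{\eta}\Big).
\]
The last parenthesis is $O(m^{0.52}(\ln m)^{5/2})$, and $(1+\eta)(1+2\eta)/(1-\eta)\leq1+5\eta$.
\end{proof}

\subsection{The Experiments}

For each $L\in\cL$, define
\[
g_L:=\one_L+\frac\eta m\one.
\]
The $g$-vectors for Lemma \ref{lem:complete} are the $g_L$ with $L\in\cG$.

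Let $\rho_1:=m^{-1.1}/2$ and $\rho_2:=m^{-1.7}/2$. For $i=1,2$, let $S_i$ be a random set that includes each state independently with probability $\rho_i$. The $f$-vectors are:
\begin{enumerate}[label=(\alph*)]
\item $(1+5\eta)\one_L$, for each $L\in\cF$;
\item $\eta m^2\one$;
\item $\eta m\,e_\theta$, for each $\theta\in\Theta$;
\item $\eta N\,\PP(S_i=S)\one_S$, for each $S\subseteq\Theta$ and $i=1,2$.
\end{enumerate}
The vectors in (c) and (d) will absorb the error term in Lemma \ref{lem:split}. Their contribution to the left-hand side of \eqref{eq:lists} is
\[
R(\varphi):=\eta m\sum_\theta\varphi(e_\theta)+\eta N\big[\E\varphi(\one_{S_1})+\E\varphi(\one_{S_2})\big].
\]
When $\varphi(v)=(b\cdot v)_+$, we write $R(b)$.

\begin{lemma}\label{lem:dichotomy}
Every $b\in\R^\Theta$ satisfies at least one of the following inequalities:
\[
\textup{(A)}\quad m^{0.55}\|b\|_1\leq R(b)/k,\qquad\qquad\textup{(B)}\quad\sum_{L\in\cL}(b\cdot g_L)_+\leq R(b)/k.
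\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\|b\|_1=m$. Let $b_+$ be the positive part of $b$, and let $P:=\|b_+\|_1$. The vectors in (c) give
\begin{equation}\label{eq:single}
R(b)\geq m^{0.99}P.
\end{equation}
For a second bound, let $H\subseteq\Theta$ satisfy $\rho_i|H|\leq1/2$ and $b(\theta)\geq2\rho_im$ for all $\theta\in H$. The events $\{S_i\cap H=\{\theta\}\}$, $\theta\in H$, are disjoint, and each has probability at least $\rho_i/2$. Conditional on the event for $\theta$, the mean of $b\cdot\one_{S_i}$ is at least $b(\theta)-\rho_im\geq b(\theta)/2$. Therefore,
\begin{equation}\label{eq:sets}
R(b)\geq\frac{\eta N\rho_i}4\sum_{\theta\in H}b(\theta).
\end{equation}

\emph{Case 1: $P\geq m^{0.6}$.} By \eqref{eq:single}, $R(b)\geq m^{1.59}\geq km^{1.55}$, so (A) holds.

\emph{Case 2: $b(\theta)\geq m^{-0.1}$ for some $\theta$.} Apply \eqref{eq:sets} with $i=1$ and $H=\{\theta\}$. This gives $R(b)\geq m^{1.79}/8$, so (A) holds.

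\emph{Case 3: $P<m^{0.6}$ and $b(\theta)<m^{-0.1}$ for all $\theta$.} We prove (B). Since $b\cdot\one=2P-m\leq-m/2$, we have $b\cdot g_L\leq b_+\cdot\one_L-\eta/2$. Write $b_+=b'+b''$, where $b'$ keeps the coordinates that are at least $m^{-0.7}$ and $b''$ keeps the rest. Then
\[
(b\cdot g_L)_+\leq(b'\cdot\one_L-\eta/4)_++(b''\cdot\one_L-\eta/4)_+.
\]
It suffices to show that each term on the right sums over $\cL$ to at most $R(b)/(2k)$.

Consider $b'$ first. Suppose $s_L:=b'\cdot\one_L\geq\eta/4$. Summing over ordered triples of distinct points of $L$,
\[
\sum b'(\theta)b'(\theta')b'(\theta'')\geq s_L(s_L-m^{-0.1})(s_L-2m^{-0.1})\geq\frac{s_L^3}2\geq\frac{\eta^2s_L}{32}.
\]
Each triple lies on at most one parabola. Hence
\[
\sum_{L\in\cL}(s_L-\eta/4)_+\leq32\|b'\|_1^3/\eta^2\leq32m^{1.22}\|b'\|_1.
\]
The support $H$ of $b'$ has at most $m^{1.3}$ points, so \eqref{eq:sets} applies with $i=2$. It gives $R(b)\geq m^{1.29}\|b'\|_1/8$, which proves the required bound.

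Now consider $b''$. Let $\mathcal I:=\{L\mid b''\cdot\one_L\geq\eta/4\}$ and $T:=\sum_{L\in\mathcal I}b''\cdot\one_L$, so that $|\mathcal I|\leq4T/\eta$. Distinct parabolas share at most two points, so the Cauchy--Schwarz inequality yields
\[
T^2\leq\|b''\|_2^2\,\Big\|\sum_{L\in\mathcal I}\one_L\Big\|_2^2\leq\|b''\|_2^2\big(m|\mathcal I|+2|\mathcal I|^2\big)\leq\|b''\|_2^2\Big(\frac{4mT}\eta+\frac{32T^2}{\eta^2}\Big).
\]
We have $\|b''\|_2^2\leq m^{-0.7}P\leq m^{-0.1}$, and thus $32\|b''\|_2^2/\eta^2\leq1/2$. It follows that $T\leq8m\|b''\|_2^2/\eta\leq8m^{0.31}P$. By \eqref{eq:single}, $T\leq R(b)/(2k)$.
\end{proof}

\subsection{Dominance}

We verify \eqref{eq:lists}. Let $\varphi\in\Phi_k$ have vectors $b_1,\ldots,b_{k-1}$, and let $\mathcal J$ be the set of indices for which (A) holds. Let $\varphi'\leq\varphi$ be obtained by replacing each $b_j$, $j\notin\mathcal J$, by zero. Since $\varphi'$ is sublinear,
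\[
\varphi(g_L)\leq\varphi'(\one_L)+\frac\eta m\varphi'(\one)+\sum_{j\notin\mathcal J}(b_j\cdot g_L)_+.
\]
Sum over $L\in\cG$ and apply Lemma \ref{lem:split} to $\varphi'$. Use (A) for $j\in\mathcal J$ and (B) for $j\notin\mathcal J$. This gives
\[
\sum_{L\in\cG}\varphi(g_L)\leq(1+5\eta)\sum_{L\in\cF}\varphi(\one_L)+\eta m^2\varphi(\one)+\frac1k\sum_{j=1}^{k-1}R(b_j).
\]
Each $R(b_j)$ is at most $R(\varphi)$, so the right-hand side is at most the sum of $\varphi$ over the $f$-vectors. Lemma \ref{lem:complete} now provides experiments with $F\succeq_kG$ and a prior $q$.

\subsection{Payoffs}

Let $\cA:=\cG$ and $u_L:=\one_L$. Then $V(g_L)\geq m$ for $L\in\cG$. Since $V\geq0$, the sum of $V$ over the $g$-vectors, including $g_0$, is at least $m^4/2$.

Next consider the $f$-vectors. For $L\in\cF$ we have $V(\one_L)\leq2$, and $|\cF|\leq N/2$, so (a) contributes at most $(1+5\eta)N$. The vectors in (b) and in (c) each contribute at most $\eta N$. For (d), a union bound gives
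\[
\PP(V(\one_{S_i})\geq j)\leq N(m\rho_i)^j\leq m^{3-j/10}.
\]
Hence $\E V(\one_{S_i})\leq31$, and (d) contributes at most $62\eta N$. The total is at most $(1+O(\eta))m^3$.

Finally, $\|\tau\|_1\geq\sum_{L\in\cG}\|g_L\|_1\geq m^4/2$, because $g_0\geq0$. In the other direction, (a) has total mass at most $(1+5\eta)m^4/2$, and (b)--(d) have total mass $O(\eta m^4)$. Thus $\|\tau\|_1=(1+O(\eta))m^4/2$, and
\[
\oV_G(q)\geq1-O(\eta),\qquad\oV_F(q)\leq\frac{2+O(\eta)}m.
\]

For general $n$, let $m$ be the largest prime with $m^2\leq n+1$, and add copies of a state. The prime number theorem gives $m/\sqrt n\to1$. Hence $\oV_G(q)=1-o(1)$ and $\oV_F(q)\leq(2+o(1))/\sqrt n$. Theorem \ref{thm:guarantee} supplies the matching lower bound on $\oV_F(q)$. \qed

\section{Proof of Theorem \ref{thm:domain}}\label{ap:c}

The implication (iii) $\Rightarrow$ (i) follows from \eqref{eq:LB}. We prove the other two.

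\subsection{Implication (i) $\Rightarrow$ (ii)}

Fix a full-support belief $p$, and let $h(v):=\max_{w\in D(p)}w\cdot v$. Since $\cA$ is finite, $V=h$ near every positive multiple of $p$. Since $w\cdot p=V(p)$ on $D(p)$, we have $h(\alpha p+\xi)=\alpha V(p)+h(\xi)$ for all $\alpha$ and $\xi$.

Take $\xi_1,\xi_2,\xi_3\in\R^\Theta$ with sum zero, and $\delta\in(0,1)$. For $i=1,2,3$, define
\[
g_i:=p+\varepsilon\xi_i,\qquad f_i:=\frac\delta3p-\varepsilon(1+\delta)\xi_i,
\]
and let $f_4:=(3-\delta)p$. For small $\varepsilon>0$, all these vectors are strictly positive and $V=h$ at each of them. Both lists sum to $3p$.

We verify \eqref{eq:lists} for $\varphi(v)=(b\cdot v)_+$. Because the sums agree, the inequality is unchanged when $b$ is replaced by $-b$. We may therefore assume $t:=-b\cdot p\geq0$. Let $\beta_i:=\varepsilon b\cdot\xi_i$ and $M:=\sum_i(\beta_i)_+=\sum_i(-\beta_i)_+$. If $t\geq M$, then $\sum_i(b\cdot g_i)_+=0$. If $t<M$, then
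\[
\sum_i(b\cdot f_i)_+\geq(1+\delta)M-\delta t\geq M\geq\sum_i(b\cdot g_i)_+.
\]

Lemma \ref{lem:complete} and (i) now give $\sum_iV(g_i)\leq\sum_iV(f_i)$, that is, $\sum_ih(\xi_i)\leq(1+\delta)\sum_ih(-\xi_i)$. Let $\delta\to0$, and repeat the argument with $-\xi_i$ in place of $\xi_i$. The odd continuous function $\xi\mapsto h(\xi)-h(-\xi)$ then sums to zero over every triple with sum zero. It is therefore additive, and so equals $2c\cdot\xi$ for some $c$. Thus the support function $h(\xi)-c\cdot\xi$ of $D(p)-c$ is even, which proves (ii).

\subsection{Implication (ii) $\Rightarrow$ (iii)}

Let $C$ be the open positive orthant. By (ii) and homogeneity, $D(v)$ is centrally symmetric for all $v\in C$. Let $\mathcal H$ be the finite set of hyperplanes $\{v\mid(u_a-u_{a'})\cdot v=0\}$, with $u_a\neq u_{a'}$, that meet $C$. For each $H\in\mathcal H$, fix a unit normal $\nu_H$.

Call $v\in H\cap C$ \emph{regular} if it lies on no other hyperplane in $\mathcal H$. At a regular point, $D(v)$ is a possibly degenerate segment parallel to $\nu_H$. Let $\ell_H(v)\geq0$ be its length. The gradient of $V$ jumps by $\ell_H(v)\nu_H$ when $H$ is crossed at $v$ in the direction $\nu_H$.

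We claim that $\ell_H$ is the same at all regular points of $H$. Join two of them by a segment with direction $e$. All but finitely many points of this segment are regular, and $D$ is constant between consecutive exceptional points. At an exceptional point $v$, for small $\varepsilon>0$, the sets $D(v+\varepsilon e)$ and $D(v-\varepsilon e)$ are the faces of $D(v)$ that maximize and minimize $w\cdot e$. By central symmetry, these faces are reflections of each other. They therefore have the same length, which proves the claim.

Now consider
\[
W(v):=V(v)-\sum_{H\in\mathcal H}\ell_H\,(\nu_H\cdot v)_+.
\]
This function is linear on each of the open cells into which $\mathcal H$ divides $C$. Its gradient does not jump at any regular point. Any two cells are joined by a segment in $C$ that meets the hyperplanes only at regular points. Hence $W$ is linear on $C$ and, by continuity, on $\R^\Theta_+$. This proves (iii). \qed

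\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Bertschinger, N., and J. Rauh (2014): ``The Blackwell Relation Defines No Lattice,'' arXiv:1401.3146.
\item Blackwell, D. (1951): ``Comparison of Experiments,'' \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 93--102.
\item Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.
\item Bourgain, J., J. Lindenstrauss, and V. Milman (1989): ``Approximation of Zonoids by Zonotopes,'' \emph{Acta Mathematica}, 162, 73--141.
\item Chen, K. (2026): ``Ranking Statistical Experiments via the Linear Convex Order and the Lorenz Zonoid: Economic Applications,'' arXiv:2502.06530, version of November 2026.
\item Gu\'eant, O. (2026): ``Convex Order Beyond Dimension One: Projection Tests, Counterexamples and Gaussian Mixtures,'' arXiv:2610.07404.
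\item Henk, M., E. Linke, and J. M. Wills (2010): ``Minimal Zonotopes Containing the Crosspolytope,'' \emph{Linear Algebra and Its Applications}, 432, 2942--2952.
\item John, F. (1948): ``Extremum Problems with Inequalities as Subsidiary Conditions,'' in \emph{Studies and Essays Presented to R. Courant}, Interscience, 187--204.
\item Kiefer, J., and J. Wolfowitz (1960): ``The Equivalence of Two Extremum Problems,'' \emph{Canadian Journal of Mathematics}, 12, 363--366.
\item Nisan, N., and A. Wigderson (1994): ``Hardness vs Randomness,'' \emph{Journal of Computer and System Sciences}, 49, 149--167.
\item Pinelis, I. (2025): ``Does the Convex Order Between the Distributions of Linear Functionals Imply the Convex Order Between the Probability Distributions Over $\R^d$?'' arXiv:2510.04269.
\item Pisier, G. (1981): ``Remarques sur un r\'esultat non publi\'e de B. Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique.
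\item Schneider, R. (2014): \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press.
\item Torgersen, E. (1991): \emph{Comparison of Statistical Experiments}, Cambridge University Press.
\item Whitmeyer, M., and Z. Zhao (2026): ``The Dividing-the-Pie Order,'' arXiv:2612.33092.
\item Xia, Z. (2025): ``Comparisons of Experiments in Moral Hazard Problems,'' arXiv:2507.12476.
\end{list}

\end{document}
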